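\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\BBP}{BBP}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hh}{\mathfrak{h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[A Short Proof of the Phase Transitions]{A Short Proof of the Phase Transitions in the ASEP and Stochastic Six-Vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Aggarwal and Borodin that, under generalized step Bernoulli initial data, the currents of the asymmetric simple exclusion process (ASEP) and of the stochastic six-vertex model undergo a Baik-Ben-Arous-P\'{e}ch\'{e} phase transition. A computation involving two vertices, followed by a symmetrization, traps the distribution function of the current between two finite determinants. Their entries are built from two single contour integrals, which we estimate on circles using the concavity of the logarithm. The same argument covers both models and all three regimes, and it extends the Gaussian regime to its full expected range.
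\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the long-time fluctuations of the current in the ASEP and in the stochastic six-vertex model. We recall the models in Section \ref{Models}, describe the known proofs and their relation to ours in Section \ref{Context}, and state the theorems in Section \ref{Results}.

\subsection{The Models and Their Initial Data}
\label{Models}

\subsubsection{The ASEP}

Fix $R > L > 0$ with $R - L = 1$, and set $q = L/R$. In the ASEP, particles on $\mathbb{Z}$ independently attempt right jumps at rate $R$ and left jumps at rate $L$, and attempts to enter an occupied site are suppressed. Given a sequence $\varphi_1, \varphi_2, \ldots \in \{0, 1\}$, we start with a particle at $1 - i$ whenever $\varphi_i = 1$, and with no others. The \emph{current} $J_T(x)$ counts the particles in $(x, \infty)$ at time $T$.

\subsubsection{The Stochastic Six-Vertex Model}

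Fix $0 < \delta_1 < \delta_2 < 1$, and set $q = \delta_1/\delta_2$ and $\kappa = (1 - \delta_1)/(1 - \delta_2)$. This model consists of up-right paths in $\mathbb{Z}_{>0}^2$ that share no edges. A path enters row $i$ from the left whenever $\varphi_i = 1$, and no path enters from below. A path that reaches a vertex alone goes straight with probability $\delta_1$ if it came from below and with probability $\delta_2$ if it came from the left; otherwise it turns. These choices are independent. The \emph{current} $\mathfrak{H}(X, Y)$ counts the paths that pass from column $\lfloor X \rfloor$ to column $\lfloor X \rfloor + 1$ at height at most $Y$.

\subsubsection{Initial Data}

Both models will be started from the following random sequence, introduced in \cite{AB}.

\begin{definition}
\label{initial}
Let $b_1, \ldots, b_m \in (0, 1)$. Take $m$ columns whose vertical edges may carry any number of paths, and let one path enter each row from the left. Suppose that $k$ paths enter a vertex of column $j$ from below. Then one path leaves this vertex to the right with probability $b_j$ if a path entered from the left, and with probability $(1 - q^k) b_j$ if none did. All other paths leave upwards. Let $\varphi_i$ indicate that a path leaves column $m$ to the right in row $i$. We call $(\varphi_i)$ \emph{step $(b_1, \ldots, b_m)$-Bernoulli initial data}, and we write $\beta_j = b_j/(1 - b_j)$.
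\end{definition}

\subsection{Context and Background}
\label{Context}

Under step initial data, Tracy-Widom fluctuations of the current were proved by Johansson \cite{J} for the totally asymmetric process, by Tracy and Widom \cite{TW1} for the ASEP, and by Borodin, Corwin, and Gorin \cite{BCG} for the stochastic six-vertex model. For the ASEP with $m = 1$, Tracy and Widom \cite{TW2} found a transition of the kind that Baik, Ben Arous, and P\'{e}ch\'{e} \cite{BBP} had discovered in spiked covariance matrices. Aggarwal and Borodin \cite{AB} established this transition for both models and every $m$.

The proof in \cite{AB} starts from nested contour integrals for $q$-moments, supplied by the theory of symmetric rational functions of Borodin and Petrov \cite{BP}. It sums them into a Fredholm determinant with a Mellin-Barnes kernel, and analyzes this determinant on contours that follow level lines of the action. The topology of the level lines has to be determined for each model, and again in the Gaussian regime.

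A second route goes through Schur measures \cite{O}. By comparing the integrals of \cite{BP} with those produced by Macdonald operators, Borodin \cite{B} matched an observable of the vertex model with one of a Schur measure. Appendix B of \cite{AB} uses this to derive one critical case for the six-vertex model at a formal level, with the contours of the main proof. Digalaki \cite{D} pursued this route on the critical line, and Borodin and Olshanski \cite{BO} carried it over to the ASEP with step initial data. These works are the closest to ours. The strategy of comparing the current with the first hole of a Schur measure is theirs, and Lemma \ref{matching} below is a version of Borodin's identity; see \cite{BBW, ABW} for other proofs of such identities.

We simplify both halves of this route, and prove each of them from the beginning.

\begin{enumerate}
\item The matching identity is deduced directly from the vertex probabilities. A computation on two vertices shows that a symmetrization in the row parameters makes the outgoing paths $q$-exchangeable, and the identity follows by counting inversions. No moment integrals, Bethe ansatz, fusion, or Macdonald polynomials are needed.
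\item The asymptotic analysis rests on one inequality, Lemma \ref{circle}. On a circle, the logarithm of the modulus of our integrand is concave in the cosine of the angle. Its tangent line gives a Gaussian bound on the \emph{whole} circle, so limits can be taken by dominated convergence. There are no level lines to study and no contours to cut into near and far parts.
\end{enumerate}

The tools themselves have precedents. The two-vertex computation is a form of the Yang-Baxter equation, and related Hecke algebra arguments appear in \cite{BW, BK}. The notion of $q$-exchangeability is taken from \cite{GO}. The linear algebra in Section \ref{Determinants} is that of \cite{TW3}, and circular contours were already used in \cite{J}. Apart from textbook facts, the one result we quote is the convergence of the six-vertex model to the ASEP at a fixed time (Proposition \ref{degeneration}), which \cite{AB} also quotes.

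\subsection{Results}
\label{Results}

We first define the limiting distributions. Fredholm determinants are understood as Fredholm series.

\begin{definition}
\label{distributions}
For $\mathbf{c} = (c_1, \ldots, c_m) \in \mathbb{R}^m$ and $E > \max_j |c_j|$, let
\begin{equation*}
K_{\mathbf{c}}(t, t') = \frac{1}{(2\pi\ii)^2} \int\!\!\int \exp\left( \frac{w^3}{3} - \frac{v^3}{3} + tv - t'w \right) \prod_{j=1}^m \frac{v + c_j}{w + c_j} \, \frac{dw \, dv}{w - v}.
\end{equation*}
Here $w$ runs upwards along the rays leaving $-E$ at angles $\pm\pi/3$, and $v$ runs upwards along the rays leaving $-E - 1$ at angles $\pm 2\pi/3$. Set $F_{\BBP; \mathbf{c}}(s) = \det(\Id - K_{\mathbf{c}})_{L^2(s, \infty)}$. Omitting the product over $j$ gives the Airy kernel and the Tracy-Widom distribution $F_{\TW}(s)$. Finally, $G_m(s)$ is the distribution function of $\max_j t_j$ under the density proportional to $\prod_{i<j} (t_i - t_j)^2 \prod_j e^{-t_j^2/2}$ on $\mathbb{R}^m$.
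\end{definition}

In both theorems we fix $m \ge 1$, $b \in (0, 1)$, and $s \in \mathbb{R}$, and we write $\chi = b(1 - b)$ and $\beta = b/(1 - b)$. The initial data is step $(b_1, \ldots, b_m)$-Bernoulli, where $b_j = b_{j,T}$ satisfies $T^{1/3}(b_{j,T} - b) \to d_j \in \mathbb{R}$. Limits are taken along any sequence of real numbers $T \to \infty$.

\begin{thm}
\label{asep}
Consider the ASEP. Set $\theta = 1 - 2b$, and
\begin{equation*}
m_\eta = \Big( \frac{1 - \eta}{2} \Big)^2; \qquad f_\eta = \Big( \frac{1 - \eta^2}{4} \Big)^{2/3}; \qquad m_\eta' = \chi - b\eta; \qquad f_\eta' = \chi^{1/2} (\theta - \eta)^{1/2}.
\end{equation*}
\begin{enumerate}
\item If $\eta \in (\theta, 1)$, then $\PP\big[ m_\eta T - J_T(\eta T) \le s f_\eta T^{1/3} \big] \to F_{\TW}(s)$.
\item If $\eta = \eta_T$ satisfies $T^{1/3}(\eta_T - \theta) \to d \in \mathbb{R}$, then
\begin{equation*}
\PP\big[ m_\eta T - J_T(\eta T) \le s f_\theta T^{1/3} \big] \to F_{\BBP; \mathbf{c}}(s), \qquad \text{where} \quad c_j = -\frac{f_\theta (2d_j + d)}{2\chi}.
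\end{equation*}
\item If $\eta < \theta$ and all $b_j = b$, then $\PP\big[ m_\eta' T - J_T(\eta T) \le s f_\eta' T^{1/2} \big] \to G_m(s)$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{vertex}
Consider the stochastic six-vertex model. Set $\Lambda = b + \kappa(1 - b)$, $\theta = \Lambda^2/\kappa$, and
\begin{align*}
\mathcal{H}(x, y) &= \frac{(\sqrt{\kappa y} - \sqrt{x})^2}{\kappa - 1}; & \mathcal{F}(x, y) &= \frac{\kappa^{1/6} (\sqrt{\kappa x} - \sqrt{y})^{2/3} (\sqrt{\kappa y} - \sqrt{x})^{2/3}}{(\kappa - 1) x^{1/6} y^{1/6}}; \\
\mathcal{H}'(x, y) &= by - \Lambda^{-1} bx; & \mathcal{F}'(x, y) &= \chi^{1/2} (y - \theta^{-1} x)^{1/2}.
\end{align*}
Let $x, y > 0$.
\begin{enumerate}
\item If $x/y \in (\theta, \kappa)$, then $\PP\big[ \mathcal{H}(x, y) T - \mathfrak{H}(xT, yT) \le s \mathcal{F}(x, y) T^{1/3} \big] \to F_{\TW}(s)$.
\item If $(x, y) = (x_T, y_T)$ satisfies $y_T \to y_0 \in (0, \infty)$ and $T^{1/3}(x_T/y_T - \theta) \to d \in \mathbb{R}$, then the same probability converges to $F_{\BBP; \mathbf{c}}(s)$, where
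\begin{equation*}
c_j = -\frac{\mathcal{F}(\theta y_0, y_0)}{\chi} \left( d_j + \frac{\kappa d}{2(\kappa - 1)\Lambda} \right).
\end{equation*}
\item If $x/y < \theta$ and all $b_j = b$, then $\PP\big[ \mathcal{H}'(x, y) T - \mathfrak{H}(xT, yT) \le s \mathcal{F}'(x, y) T^{1/2} \big] \to G_m(s)$.
\end{enumerate}
\end{thm}

\begin{rem}
These are the two main theorems of \cite{AB}, except that the third parts are proved there only for $\eta > -b$ and $x/y > \theta/\Lambda$. The full ranges above were anticipated in that paper.

We have corrected some misprints of its arXiv version: the signs of the linear terms in the exponents of the kernels, the sign of $\mathcal{H}$, and the subscript of $G_m$ for the ASEP. Also, the constants $c_j$ printed there for the six-vertex model are those for $y_0 = 1$. Some normalization of $y_T$ is needed, since rescaling $(x_T, y_T)$ rescales $\mathbf{c}$; one can always arrange $y_T = 1$ by taking $y_T T$ as the large parameter.
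\end{rem}

In Section \ref{Observables} we compute the $q$-binomial moments of the current, and in Section \ref{Determinants} we use them to bound its distribution function by determinants. Section \ref{Reduction} reduces both theorems to the asymptotics of two single integrals, which are established in Section \ref{Circles}.

\section{Observables for a Model With Inhomogeneous Rows}
\label{Observables}

The goal of this section is to prove Proposition \ref{moments}. To do so we attach a parameter to each row of the vertex model, and study how the law of the outgoing paths depends on these parameters.

\subsection{The Model and Its Moments}

Fix integers $N, X \ge 1$ and distinct numbers $z_1, \ldots, z_N \in (0, \kappa)$. Consider a grid with $N$ rows and $m + X$ columns. One path enters each row from the left, and none enter from below. Each column has a \emph{type} $(\alpha, \lambda)$. At a vertex of row $i$ with $k$ paths entering from below, put $u = \alpha/z_i$ and $t = q^k$. The number of horizontal paths changes across this vertex with probabilities
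\begin{equation}
\label{weights}
0 \to 0: \ \frac{1 + ut}{1 + u}; \qquad 0 \to 1: \ \frac{u(1 - t)}{1 + u}; \qquad 1 \to 0: \ \frac{1 - \lambda t}{1 + u}; \qquad 1 \to 1: \ \frac{u + \lambda t}{1 + u},
\end{equation}
and the remaining paths leave upwards. These are the higher spin weights of \cite{BP}.

The first $m$ columns have types $(\beta_j, 0)$, and the last $X$ have type $(-\kappa/q, 1/q)$. In the latter, $1 \to 0$ has probability zero when $k = 1$, so only $k \le 1$ occurs. A lone path there goes straight with probability $(\kappa - z_i)/(\kappa - qz_i)$ if it is horizontal, and with $q$ times this probability if it is vertical. At $z_i = 1$ these numbers are $\delta_2$ and $\delta_1$, while the first $m$ columns become those of Definition \ref{initial}.

Let $\omega \in \{0, 1\}^N$ record the paths leaving the last column to the right, and let $\hh = \omega_1 + \cdots + \omega_N$. The probability $P(\omega)$ is a rational function of the $z_i$, and the law of $\hh$ tends to that of $\mathfrak{H}(X, N)$ as all $z_i \to 1$. With $(a; q)_\infty = \prod_{k \ge 0} (1 - aq^k)$, define
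\begin{equation*}
\Pi(z) = (1 - z/\kappa)^{-X} \prod_{j=1}^m (-z/\beta_j; q)_\infty; \qquad \Phi(z) = \frac{\Pi(qz)}{\Pi(z)} = \Big( \frac{\kappa - z}{\kappa - qz} \Big)^X \prod_{j=1}^m \frac{\beta_j}{\beta_j + z}.
\end{equation*}
We have $\omega_1 = \cdots = \omega_k = 1$ exactly when the lowest $k$ paths never turn, so
\begin{equation}
\label{straight}
\PP[\omega_1 = \cdots = \omega_k = 1] = \Phi(z_1) \cdots \Phi(z_k).
\end{equation}
We will see that these probabilities determine the law of $\hh$. Write $[k]! = \prod_{i=1}^k (1 - q^i)/(1 - q)$, and $\binom{n}{k}_q = [n]!/([k]! \, [n - k]!)$ for $0 \le k \le n$, with value zero otherwise.

\begin{prop}
\label{moments}
For $0 \le k \le N$,
\begin{equation*}
\EE \binom{\hh}{k}_q = \sum_{\substack{I \subseteq \{1, \ldots, N\} \\ |I| = k}} \ \prod_{i \in I} \Phi(z_i) \prod_{i \in I, \, j \notin I} \frac{qz_i - z_j}{z_i - z_j}.
\end{equation*}
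\end{prop}

\subsection{An Exchange Relation}

Fix $1 \le i < N$, and let $\mathbb{K}$ be the field of rational functions of $z_1, \ldots, z_N$ that are symmetric in $z_i$ and $z_{i+1}$.

\begin{lem}
\label{exchange}
Fix all coordinates of $\omega$ other than $\omega_i$ and $\omega_{i+1}$, and write $P(\omega) = P_{\omega_i \omega_{i+1}}$. Then $P_{00}, P_{11} \in \mathbb{K}$, and there exist $S_1, S_2 \in \mathbb{K}$ with
\begin{equation*}
P_{10} = S_1 + z_{i+1} S_2; \qquad P_{01} = qS_1 + z_i S_2.
\end{equation*}
\end{lem}

\begin{proof}
We add the columns one at a time. With no columns we have $\omega = (1, \ldots, 1)$, and the claim holds. Now add a column of type $(\alpha, \lambda)$, and put $u_1 = \alpha/z_i$ and $u_2 = \alpha/z_{i+1}$. The claim says that $\sum P_{aa'} |aa'\rangle$ lies in the $\mathbb{K}$-span of
\begin{equation*}
|00\rangle; \qquad \mathbf{e} = |10\rangle + q |01\rangle; \qquad \mathbf{f} = u_1 |10\rangle + u_2 |01\rangle; \qquad |11\rangle.
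\end{equation*}
Each of these four vectors has a definite number of paths. The other vertices of the new column depend on rows $i$ and $i + 1$ only through the total numbers of paths entering and leaving these two rows, and their weights do not involve $z_i$ or $z_{i+1}$. So it suffices to check that the two vertices in rows $i$ and $i + 1$ preserve this span, for each number $k$ of paths entering from below.

Let $t = q^k$. Between the two vertices, $t$ becomes $t/q$ after a transition $0 \to 1$ and $qt$ after a transition $1 \to 0$. Omitting the symmetric factor $(1 + u_1)^{-1}(1 + u_2)^{-1}$, the transition matrix given by \eqref{weights}, with rows and columns ordered as $00, 10, 01, 11$, is
{\small
\begin{equation*}
\begin{pmatrix}
(1 + u_1 t)(1 + u_2 t) & u_1 (1 - t)(1 + u_2 t/q) & (1 + u_1 t) u_2 (1 - t) & u_1 u_2 (1 - t)(1 - t/q) \\
(1 - \lambda t)(1 + q u_2 t) & (u_1 + \lambda t)(1 + u_2 t) & (1 - \lambda t) u_2 (1 - qt) & (u_1 + \lambda t) u_2 (1 - t) \\
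(1 + u_1 t)(1 - \lambda t) & u_1 (1 - t)(1 - \lambda t/q) & (1 + u_1 t)(u_2 + \lambda t) & u_1 (1 - t)(u_2 + \lambda t/q) \\
(1 - \lambda t)(1 - q\lambda t) & (u_1 + \lambda t)(1 - \lambda t) & (1 - \lambda t)(u_2 + q\lambda t) & (u_1 + \lambda t)(u_2 + \lambda t)
\end{pmatrix}.
\end{equation*}
}%
Its four corner entries are symmetric. With $e_1 = u_1 + u_2$ and $e_2 = u_1 u_2$, the one-path parts of the images of $|00\rangle$ and $|11\rangle$ are $(1 - t)(q^{-1} t e_2 \, \mathbf{e} + \mathbf{f})$ and $(1 - \lambda t)(\lambda t \, \mathbf{e} + \mathbf{f})$. The two middle rows give
\begin{align*}
\mathbf{e} \mapsto {} & (1 - \lambda t)(1 + q + qte_1) |00\rangle + (1 - t)\big( (1 + q) e_2 + \lambda t e_1 \big) |11\rangle \\
& + t(\lambda + e_2 + \lambda t e_1) \, \mathbf{e} + (1 + q - qt - \lambda t) \, \mathbf{f}; \\
\mathbf{f} \mapsto {} & (1 - \lambda t)\big( e_1 + (1 + q) t e_2 \big) |00\rangle + (1 - t) e_2 (e_1 + \lambda t + \lambda t/q) |11\rangle \\
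& + t e_2 (\lambda t + \lambda t/q - 1 - \lambda/q) \, \mathbf{e} + (e_1 + \lambda t + t e_2) \, \mathbf{f}.
\end{align*}
All of the coefficients lie in $\mathbb{K}$.
\end{proof}

\subsection{Proof of Proposition \ref{moments}}

Let permutations $\pi$ act on the variables $z_1, \ldots, z_N$, and define
\begin{equation*}
\mathcal{S} f = \frac{1}{[N]!} \sum_{\pi} \pi \bigg( f \prod_{i<j} \frac{qz_i - z_j}{z_i - z_j} \bigg).
\end{equation*}
The classical identity $\mathcal{S} 1 = 1$ is \cite[III.(1.4)]{M}. Hence $\mathcal{S}$ fixes symmetric functions. Set $\overline{P}(\omega) = \mathcal{S} P(\omega)$. Lemma \ref{exchange} has two consequences.

First, $P_{00}$, $P_{10} + P_{01}$, and $P_{11}$ lie in $\mathbb{K}$ for every $i$. So $\PP[\hh = n]$ is symmetric in all of the variables, and it equals the sum of $\overline{P}(\omega)$ over those $\omega$ with $n$ ones.

Second, $P_{01} - qP_{10} = (z_i - qz_{i+1}) S_2$. Since $(z_i - qz_{i+1})(qz_i - z_{i+1})$ is symmetric, multiplying this difference by the product in the definition of $\mathcal{S}$ gives a function that is antisymmetric in $z_i$ and $z_{i+1}$. Thus $\overline{P}_{01} = q\overline{P}_{10}$; in other words, $\overline{P}$ is $q$-exchangeable.

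Let $\inv(\omega)$ count the pairs $i < j$ with $(\omega_i, \omega_j) = (0, 1)$. The sum of $q^{\inv(\omega)}$ over words with $n$ ones is $\binom{N}{n}_q$, so the two consequences give $\overline{P}(\omega) = q^{\inv(\omega)} \PP[\hh = n] / \binom{N}{n}_q$ for each such word. Applying $\mathcal{S}$ to \eqref{straight}, we obtain
\begin{equation*}
\mathcal{S}\big( \Phi(z_1) \cdots \Phi(z_k) \big) = \sum_{n} \PP[\hh = n] \binom{N - k}{n - k}_q \binom{N}{n}_q^{-1} = \binom{N}{k}_q^{-1} \EE \binom{\hh}{k}_q.
\end{equation*}
On the left side, group the permutations according to $I = \pi\{1, \ldots, k\}$, and use $\mathcal{S} 1 = 1$ for the variables in $I$ and for those outside $I$. The result is $[k]! \, [N - k]!/[N]!$ times the sum in the proposition. \qed

\section{Determinantal Bounds for the Current}
\label{Determinants}

In this section we convert Proposition \ref{moments} into an estimate that has the same form for both models. Its two cases are distinguished only by a function $g$:
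\begin{align*}
&\text{for the six-vertex model:} && \hh = \mathfrak{H}(X, N), && g(z) = (\kappa + z)^X (1 + z)^{-N}, && M = X - N; \\
&\text{for the ASEP:} && \hh = J_T(M), && g(z) = e^{T/(1 + z)} (1 + z)^M, && M \in \mathbb{Z}.
\end{align*}
For the ASEP we also set $\kappa = 1$. Let $Q(z) = \prod_{j=1}^m (z/\beta_j; q)_\infty$, and for $k \in \mathbb{Z}$ define
\begin{equation}
\label{ab}
\mathsf{A}(k) = \frac{1}{2\pi\ii} \oint \frac{g(w) w^k}{Q(w)} \frac{dw}{w}; \qquad \mathsf{B}(k) = \frac{1}{2\pi\ii} \oint \frac{Q(v)}{g(v) v^k} \frac{dv}{v}.
\end{equation}
Both contours are positively oriented. The first encloses $0$ and $-1$ but no zero of $Q$, and the second encloses $0$ but not $-\kappa$. In particular $\mathsf{B}(k) = 0$ for $k < 0$. For $n \ge 1$, set
\begin{equation}
\label{dn}
D(n) = \det \bigg[ \mathbf{1}_{\ell = \ell'} - \sum_{r \ge 0} \mathsf{B}(\ell - r) \mathsf{A}(\ell' - r) \bigg]_{\ell, \ell' = 0}^{n-1}.
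\end{equation}

\begin{prop}
\label{sandwich}
In either model, for all integers $n > 2k \ge 0$,
\begin{equation*}
D(n + 2k) - \frac{2q^k}{1 - q} \le \PP[\hh \ge n] \le D(n - 2k) + \frac{2q^k}{1 - q}.
\end{equation*}
\end{prop}

\subsection{A Random Set of Integers}

We return to the model of Section \ref{Observables}. Write $U_\ell$ for the coefficient of $z^\ell$ in a power series $U$, and let $\Delta(z) = \det[z_i^{j-1}]_{i,j=1}^N$. Give each set $\mathfrak{S} = \{\ell_1 < \cdots < \ell_N\} \subset \mathbb{Z}_{\ge 0}$ the weight
\begin{equation*}
\frac{\det[z_i^{\ell_j}] \, \det[\Pi_{\ell_i - j + 1}]}{\Delta(z) \prod_i \Pi(z_i)}.
\end{equation*}
This is a Schur measure. Its weights are nonnegative, because $\det[z_i^{\ell_j}]/\Delta(z)$ is a Schur polynomial at positive arguments and the Toeplitz matrix of $\Pi$ has nonnegative minors. The latter holds for the factors $1 + cz$ and $(1 - cz)^{-1}$ with $c > 0$, whose minors are skew Schur functions of one variable \cite[I.5]{M}. It passes to products by the Cauchy-Binet formula, and then to limits.

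For a bounded function $f$ on $\mathbb{Z}_{\ge 0}$, let $U^f(z) = \sum_\ell f(\ell) U_\ell z^\ell$. The Cauchy-Binet formula, applied with $U^{(j)}(z) = z^{j-1} \Pi(z)$, shows that the weights sum to one and that
\begin{equation}
\label{binet}
\EE \prod_{\ell \in \mathfrak{S}} f(\ell) = \frac{\det\big[ (U^{(j)})^f (z_i) \big]}{\det\big[ U^{(j)}(z_i) \big]}.
\end{equation}
The series converge absolutely since $z_i < \kappa$. The ratio in \eqref{binet} is unchanged if we replace the $U^{(j)}$ by another basis of their span.

\begin{lem}
\label{matching}
For every $\zeta$, we have $\EE \prod_{\ell = 0}^{\hh - 1} (1 + \zeta q^\ell) = \EE \prod_{\ell \in \mathfrak{S}} (1 + \zeta q^\ell)$.
\end{lem}

\begin{proof}
For $f(\ell) = 1 + \zeta q^\ell$ we have $U^f(z) = U(z) + \zeta U(qz)$. Expand the numerator of \eqref{binet} by linearity in its rows. If $z^I$ denotes $z$ with the coordinates in $I$ multiplied by $q$, we obtain
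\begin{equation*}
\sum_I \zeta^{|I|} \frac{\Delta(z^I)}{\Delta(z)} \prod_{i \in I} \Phi(z_i), \qquad \text{where} \quad \frac{\Delta(z^I)}{\Delta(z)} = q^{\binom{|I|}{2}} \prod_{i \in I, \, j \notin I} \frac{qz_i - z_j}{z_i - z_j}.
\end{equation*}
By Proposition \ref{moments} this equals $\EE \sum_k q^{\binom{k}{2}} \binom{\hh}{k}_q \zeta^k$, and the $q$-binomial theorem completes the proof.
\end{proof}

Let $\nu$ be the least nonnegative integer not in $\mathfrak{S}$. Define $D_z(n)$ by \eqref{ab} and \eqref{dn}, but with $g(w) = (\kappa + w)^X \prod_i (z_i + w)^{-1}$ and with the first contour enclosing $0$ and all of the $-z_i$.

\begin{lem}
\label{hole}
For $n \ge 1$, we have $\PP[\nu \ge n] = D_z(n)$.
\end{lem}

\begin{proof}
Let $\Psi(z) = \Pi(z) \prod_i (z - z_i)$. In \eqref{binet}, use the Lagrange basis $U^{(j)}(z) = \Psi(z)/\big( (z - z_j) \Psi'(z_j) \big)$, for which $U^{(j)}(z_i) = \mathbf{1}_{i = j}$. Take $f(\ell) = 1 + y_\ell$ for $\ell < n$, and $f(\ell) = 1$ otherwise. The identity $\det(\Id + AB) = \det(\Id + BA)$ gives
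\begin{equation*}
\EE \prod_{\ell \in \mathfrak{S}, \, \ell < n} (1 + y_\ell) = \det\big[ \mathbf{1}_{\ell = \ell'} + y_\ell \mathsf{K}(\ell, \ell') \big]_{\ell, \ell' = 0}^{n-1}, \qquad \text{where} \quad \mathsf{K}(\ell, \ell') = \sum_j U_\ell^{(j)} z_j^{\ell'}.
\end{equation*}
Comparing coefficients of $y_0 \cdots y_{n-1}$ yields $\PP[\nu \ge n] = \det[\mathsf{K}(\ell, \ell')]$. Expanding $(z - z_j)^{-1}$ at $0$,
\begin{equation*}
\mathsf{K}(\ell, \ell') = -\sum_{r=0}^{\ell} \Psi_{\ell - r} \sum_j \frac{z_j^{\ell' - r - 1}}{\Psi'(z_j)} = \mathbf{1}_{\ell = \ell'} - \sum_{r=0}^{\ell} \frac{\Psi_{\ell - r}}{2\pi\ii} \oint \frac{w^{\ell' - r - 1}}{\Psi(w)} \, dw.
\end{equation*}
Here the contour encloses $0$ and the $z_j$, but no zero of $\Pi$; the second equality holds because the residues at $0$ contribute $\sum_r \Psi_{\ell - r} (1/\Psi)_{r - \ell'} = \mathbf{1}_{\ell = \ell'}$. Finally, $\Psi(-w)$ is a constant multiple of $Q(w)/g(w)$. So $\mathsf{K}(\ell, \ell')$ is $(-1)^{\ell - \ell'}$ times the entry in \eqref{dn}, and these signs do not affect the determinant.
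\end{proof}

\subsection{Proof of Proposition \ref{sandwich}}

To treat the ASEP we use the following result of Aggarwal.

\begin{prop}[{\cite[Corollary 4]{A}}]
\label{degeneration}
Fix the rates $L, R$, the law of the initial data $(\varphi_i)$, a time $T > 0$, and $M, n \in \mathbb{Z}$. Let $\delta_1 = \varepsilon L$, $\delta_2 = \varepsilon R$, and $N = \lfloor T/\varepsilon \rfloor$. Then $\PP[\mathfrak{H}(N + M, N) \ge n] \to \PP[J_T(M) \ge n]$ as $\varepsilon \to 0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{sandwich}]
We begin with the inhomogeneous model. Let $\Theta_0(t) = \prod_{\ell \ge 0} (1 + q^{t + \ell})^{-1}$ and $\Theta_1(t) = (1 + q^t)^{-1}$. Take $\zeta = q^{-p}$ in Lemma \ref{matching} and divide by $\prod_{\ell \ge 0} (1 + q^{\ell - p})$. This gives $\EE \Theta_0(\hh - p) = \EE \prod_{\ell \notin \mathfrak{S}} (1 + q^{\ell - p})^{-1}$, where $\ell$ ranges over nonnegative integers. The last product contains the factor with $\ell = \nu$ and none with $\ell < \nu$, so
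\begin{equation*}
\EE \Theta_0(\nu - p) \le \EE \Theta_0(\hh - p) \le \EE \Theta_1(\nu - p).
\end{equation*}
Put $\epsilon_k = q^k/(1 - q)$. Both functions satisfy $\mathbf{1}_{t \ge k} - \epsilon_k \le \Theta_i(t) \le \mathbf{1}_{t \ge -k} + \epsilon_k$. Using the first inequality above with $p = n + k$ and the second with $p = n - k$, we find
\begin{equation*}
\PP[\nu \ge n + 2k] - 2\epsilon_k \le \PP[\hh \ge n] \le \PP[\nu \ge n - 2k] + 2\epsilon_k.
\end{equation*}
Applying Lemma \ref{hole} and letting all $z_i \to 1$ proves the proposition for the six-vertex model.

For the ASEP, take the limit of Proposition \ref{degeneration}, in which $q$ and the initial data stay fixed. With $X = N + M$ we have $(\kappa - 1) X \to T$, so
\begin{equation*}
g(z) = \Big( 1 + \frac{\kappa - 1}{1 + z} \Big)^X (1 + z)^M \to e^{T/(1 + z)} (1 + z)^M
\end{equation*}
uniformly on fixed contours in \eqref{ab}. Since $D(n)$ is a polynomial in finitely many of these integrals, the inequalities pass to the limit.
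\end{proof}

\section{Reduction to Two Single Integrals}
\label{Reduction}

From now on we treat both theorems together, and ``Regime $i$'' refers to part $i$ of either one. In Section \ref{Local} we find the local behavior of the integrands in \eqref{ab}. In Section \ref{Deduction} we state the asymptotics of the integrals and deduce the theorems from them.

Take $M = \lfloor \eta T \rfloor$ for the ASEP, and $X = \lfloor xT \rfloor$ and $N = \lfloor yT \rfloor$ for the six-vertex model. Let $\mu T$ and $\sigma$ be the centering and the scale in the statement being proved, so that this statement concerns $\PP[\mu T - \hh \le s\sigma]$. Thus $\sigma$ has order $T^{1/3}$ in Regimes 1 and 2, and order $T^{1/2}$ in Regime 3. In every case $\mu > 0$; in Regime 3 this is because $\theta < 1 - b$ for the ASEP and $\theta < \Lambda$ for the six-vertex model. Fix any integers
\begin{equation}
\label{n}
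n = n_T = \mu T - s\sigma + O(1),
\end{equation}
and set $W(z) = g(z) z^n$. We always assume that $T$ is large. The letters $c$ and $C$ denote positive constants that depend neither on $T$ nor on the argument $k$ of the integrals.

\subsection{Local Expansions}
\label{Local}

For the ASEP and the six-vertex model respectively, define
\begin{equation*}
G(z) = \frac{1}{1 + z} + \eta \log(1 + z) + \mu \log z; \qquad G(z) = x \log(\kappa + z) - y \log(1 + z) + \mu \log z.
\end{equation*}
Then
\begin{equation}
\label{logw}
\log W(z) = T G(z) - s\sigma \log z + (\text{a bounded combination of $\log z$, $\log(1 + z)$, $\log(\kappa + z)$}).
\end{equation}
We expand around the point $\psi = p/(1 - p)$. In Regime 3 we take $p = b$, so that $\psi = \beta$. In Regimes 1 and 2 we take, for the two models respectively,
\begin{equation}
\label{p}
p = \frac{1 - \eta}{2}; \qquad p = \frac{\kappa - \sqrt{\kappa x/y}}{\kappa - 1}.
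\end{equation}
These are decreasing functions of $\eta$ and of $x/y$, and they equal $b$ at $\theta$. So $0 < \psi < \beta$ in Regime 1, and $\psi \to \beta$ in Regime 2. Define polynomials $\mathcal{P}, \Xi$ and constants $C_T$ by the following table.
\begin{equation*}
\begin{array}{c|ccc}
 & \mathcal{P}(z) & \Xi(z) & C_T \\ \hline
\text{Regime 1} & z^3/3 - sz & 1 & 1/Q(\psi) \\
\text{Regime 2} & z^3/3 - sz & \prod_j (z + c_j) & \big( -\sigma/(q; q)_\infty \big)^m \\
\text{Regime 3} & -z^2/2 - sz & z^m & \big( -\sigma/(q; q)_\infty \big)^m
\end{array}
\end{equation*}

\begin{lem}
\label{local}
Write $z = \psi e^{\widehat{z}/\sigma}$. Locally uniformly in $\widehat{z} \in \mathbb{C}$, and hence together with all derivatives,
\begin{equation*}
\log W(z) - \log W(\psi) \to \mathcal{P}(\widehat{z}); \qquad C_T Q(z) \to \Xi(\widehat{z}).
\end{equation*}
In Regime 3, moreover, $G'(\beta) = 0$ and $G''(\beta) < 0$.
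\end{lem}

\begin{proof}
Let $\partial = z \, d/dz$. Regard $p = z/(1 + z)$ as a variable for the moment, so that $\partial p = p(1 - p)$, and put $\Lambda_p = p + \kappa(1 - p)$. For the two models we have
\begin{align*}
\partial G &= \mu - p(1 - p - \eta); & \partial^2 G &= p(1 - p)(\eta - 1 + 2p); \\
\partial G &= \mu - yp + xp/\Lambda_p; & \partial^2 G &= p(1 - p)\big( \kappa x/\Lambda_p^2 - y \big).
\end{align*}
In Regime 3, substituting $p = b$ gives $\partial G = 0$ and $T \partial^2 G = -\sigma^2$. In Regimes 1 and 2, the values \eqref{p} are those at which $\partial^2 G = 0$. At these values $\partial G = 0$ as well, since $m_\eta = p^2$ and $\mathcal{H} = y(\kappa - 1) p^2/\kappa$. Furthermore, for the two models,
\begin{equation*}
\partial^3 G = 2p^2 (1 - p)^2 = 2f_\eta^3; \qquad \partial^3 G = 2y(\kappa - 1) p^2 (1 - p)^2/\Lambda_p = 2\mathcal{F}^3,
\end{equation*}
so that $T \partial^3 G/\sigma^3 \to 2$. The first limit now follows from \eqref{logw} and Taylor's theorem in $\log z$.

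The second limit is clear in Regime 1, where $Q(\psi)$ converges to a nonzero number. Otherwise, write $(z/\beta_j; q)_\infty = (1 - z/\beta_j)(qz/\beta_j; q)_\infty$. The last factor tends to $(q; q)_\infty$, and $-\sigma(1 - z/\beta_j) = \widehat{z} + \sigma \log(\psi/\beta_j) + o(1)$. In Regime 3 the logarithm vanishes. In Regime 2,
\begin{equation*}
\sigma \log(\psi/\beta_j) = \chi^{-1} \sigma (p - b_j) + o(1) \to c_j,
\end{equation*}
because the functions \eqref{p} have derivatives $-1/2$ and $-\kappa/\big( 2(\kappa - 1)\Lambda \big)$ at $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{asep} and Theorem \ref{vertex}}
\label{Deduction}

For integers $k \ge 1$, rescale the integrals \eqref{ab} by setting
\begin{align}
\label{at}
A_T(k) &= \frac{\sigma \psi^k \mathsf{A}(n - k)}{C_T W(\psi)} = \frac{\sigma}{2\pi\ii} \oint \frac{W(w)}{W(\psi)} \Big( \frac{\psi}{w} \Big)^k \frac{1}{C_T Q(w)} \frac{dw}{w}; \\
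\label{bt}
B_T(k) &= \frac{\sigma C_T W(\psi) \mathsf{B}(n - k)}{\psi^k} = \frac{\sigma}{2\pi\ii} \oint \frac{W(\psi)}{W(v)} \Big( \frac{v}{\psi} \Big)^k C_T Q(v) \frac{dv}{v}.
\end{align}
Fix $E > 0$ such that all roots of $\Xi$ lie in $(-E, E)$. With vertical lines oriented upwards, let
\begin{equation*}
A(t) = \frac{1}{2\pi\ii} \bigg( \int_{E + \ii\mathbb{R}} - \oint_{|w| = E} \bigg) \frac{e^{\mathcal{P}(w) - tw}}{\Xi(w)} \, dw; \qquad B(t) = \frac{1}{2\pi\ii} \int_{-E - 1 + \ii\mathbb{R}} e^{-\mathcal{P}(v) + tv} \, \Xi(v) \, dv,
\end{equation*}
except that in Regime 3 the integral over $E + \ii\mathbb{R}$ is omitted. The following proposition is proved in Section \ref{Circles}.

\begin{prop}
\label{integrals}
For all $k \ge 1$, we have $|A_T(k)| \le C e^{Ek/\sigma}$ and $|B_T(k)| \le C e^{-(E + 1)k/\sigma}$. If $k/\sigma \to t \in [0, \infty)$ as $T \to \infty$, then $A_T(k) \to A(t)$ and $B_T(k) \to B(t)$.
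\end{prop}

\begin{proof}[Proof of Theorem \ref{asep} and Theorem \ref{vertex} Assuming Proposition \ref{integrals}]
Let
\begin{equation*}
K_T(i, j) = \frac{1}{\sigma} \sum_{r \ge 0} B_T(i + r) A_T(j + r); \qquad K(t, t') = \int_0^\infty B(t + r) A(t' + r) \, dr.
\end{equation*}
With $\ell = n - i$ and $\ell' = n - j$, the sum in \eqref{dn} equals $\psi^{i - j} \sigma^{-1} K_T(i, j)$. Since $K_T(i, j) = 0$ for $i > n$, expanding \eqref{dn} in principal minors gives
\begin{equation*}
D(n) = \sum_{k \ge 0} \frac{(-1)^k}{k! \, \sigma^k} \sum_{i_1, \ldots, i_k \ge 1} \det\big[ K_T(i_a, i_{a'}) \big]_{a, a' = 1}^k.
\end{equation*}
By Proposition \ref{integrals}, $e^{E(i - j)/\sigma} |K_T(i, j)| \le C e^{-i/\sigma}$, and $K_T(i, j) \to K(t, t')$ whenever $(i, j)/\sigma \to (t, t')$. Hadamard's inequality bounds the minor above by $C^k k^{k/2} e^{-(i_1 + \cdots + i_k)/\sigma}$. So dominated convergence yields $D(n) \to \det(\Id - K)_{L^2(0, \infty)}$. We next identify this limit.

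In Regimes 1 and 2, deform the contours defining $A$ and $B$ to those of Definition \ref{distributions}. The circle $|w| = E$ accounts for the poles that are crossed. On the new contours $\Re(w - v) \ge 1$, so the integral over $r$ produces the factor $(w - v)^{-1}$. Thus $K(t, t') = K_{\mathbf{c}}(s + t, s + t')$, with the product over $j$ omitted in Regime 1. The limit is therefore $F_{\TW}(s)$ or $F_{\BBP; \mathbf{c}}(s)$.

In Regime 3, let $\gamma$ be the standard Gaussian density, and define the Hermite polynomials by $e^{tw - w^2/2} = \sum_k \He_k(t) w^k/k!$. Then
\begin{equation*}
A(t) = \frac{(-1)^m \He_{m-1}(s + t)}{(m - 1)!}; \qquad B(t) = \gamma^{(m)}(s + t) = (-1)^m (\He_m \gamma)(s + t).
\end{equation*}
Integrating by parts $m$ times, using $\He_k \gamma = -(\He_{k-1} \gamma)'$ and $\He_k' = k \He_{k-1}$, gives
\begin{equation*}
K(t, t') = \gamma(s + t) \sum_{k=0}^{m-1} \frac{\He_k(s + t) \He_k(s + t')}{k!}.
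\end{equation*}
This is the correlation kernel of the $m \times m$ GUE, shifted by $s$. Its Fredholm determinant on $(0, \infty)$ is $G_m(s)$; see \cite[Section 3.2]{AGZ}.

Finally, $\PP[\mu T - \hh \le s\sigma] = \PP[\hh \ge n]$ for $n = \lceil \mu T - s\sigma \rceil$. For each fixed $k$, both of the sequences $n \pm 2k$ satisfy \eqref{n}, so both $D(n \pm 2k)$ converge to the limit just identified. The theorems follow from Proposition \ref{sandwich} on letting $T \to \infty$ and then $k \to \infty$.
\end{proof}

\section{Asymptotics on Circles}
\label{Circles}

The goal of this section is to prove Proposition \ref{integrals}. In Section \ref{Concavity} we put both integrands into a common form and bound it on circles. The three subsequent subsections apply this bound.

\subsection{A Concavity Estimate}
\label{Concavity}

For the six-vertex model let $\mathcal{E}(\xi) = |1 + (\kappa - 1)\xi|^{1/(\kappa - 1)}$ and $(\tau, \tau') = \big( (\kappa - 1) X, (\kappa - 1) N \big)$. For the ASEP let $\mathcal{E}(\xi) = |e^\xi|$ and $\tau = \tau' = T$. Direct substitution gives
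\begin{align}
\label{wform}
|W(w)| &= \mathcal{E}(\xi)^{\tau} \, |1 - \xi|^{n} \, |\xi|^{-M - n}, & \text{where} \quad \xi &= \frac{1}{1 + w}; \\
\label{vform}
|W(v)|^{-1} &= \text{const} \cdot \mathcal{E}(\xi)^{\tau'} \, |1 - \xi|^{M + n} \, |\xi|^{-n}, & \text{where} \quad \xi &= \frac{v}{\kappa + v}.
\end{align}

\begin{lem}
\label{circle}
Let $f(\xi) = \mathcal{E}(\xi)^{a_1} |1 - \xi|^{a_2} |\xi|^{a_3}$, with real exponents and $a_1 \ge 0$. For $0 < r < 1$ and $\phi \in \mathbb{R}$,
\begin{equation*}
f(re^{\ii\phi}) \le f(r) e^{-V(1 - \cos\phi)}, \qquad \text{where} \quad V = \begin{cases} (r\partial_r)^2 \log f(r) & \text{if } a_2 \ge 0; \\ a_1 r/\kappa^2 & \text{if } a_2 < 0. \end{cases}
\end{equation*}
\end{lem}

\begin{proof}
For $a \ge -1$, the function $\log|1 + are^{\ii\phi}| = \frac{1}{2} \log(1 + a^2 r^2 + 2ar\cos\phi)$ is concave in $\cos\phi$. It therefore lies below its tangent line at $\cos\phi = 1$, whose slope is $ar/(1 + ar)^2 = (r\partial_r)^2 \log(1 + ar)$. The corresponding bounds for $\log|e^\xi|$ and $\log|\xi|$ are equalities. If $a_2 \ge 0$, we add these bounds. If $a_2 < 0$, we use the bound for $\mathcal{E}$, whose slope is $r/(1 + (\kappa - 1)r)^2 \ge r/\kappa^2$, together with $|1 - \xi| \ge 1 - r$.
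\end{proof}

\subsection{The Integral \texorpdfstring{$B_T$}{B}}
\label{IntegralB}

This case is the same in all three regimes. Let $v_0 = \psi e^{-(E + 1)/\sigma}$ and $r = v_0/(\kappa + v_0)$. In \eqref{bt}, use the circle
\begin{equation*}
v = \frac{\kappa\xi}{1 - \xi}, \qquad \xi = re^{\ii u/\sigma}, \qquad |u| \le \pi\sigma.
\end{equation*}
It encloses $0$ but not $-\kappa$, and $|v| \le v_0$ on it. Hence $|v/\psi|^k \le e^{-(E + 1)k/\sigma}$.

We claim that $V \ge c\sigma^2$ when Lemma \ref{circle} is applied to \eqref{vform}. If $M + n < 0$, this holds because $\tau' \ge cT$. Otherwise, since $\xi\partial_\xi = (1 + v/\kappa) \sigma \partial_{\widehat{v}}$ in the coordinate $v = \psi e^{\widehat{v}/\sigma}$, Lemma \ref{local} gives
\begin{equation*}
V = \sigma^2 (1 + \psi/\kappa)^2 \big( -\mathcal{P}''(-E - 1) + o(1) \big),
\end{equation*}
and $-\mathcal{P}''(-E - 1)$ is either $2E + 2$ or $1$. As $W(\psi)/W(v_0)$ is bounded by Lemma \ref{local}, it follows that $|W(\psi)/W(v)| \le C e^{-cu^2}$ on the whole circle.

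Next, $|C_T Q(v)| \le C(1 + \sigma|v - \psi|)^m \le C(1 + |u|)^m$, and $\sigma \, dv/v = \ii \, du/(1 - \xi)$. So the integrand of \eqref{bt}, as a function of $u$, is at most
\begin{equation*}
C e^{-(E + 1)k/\sigma} (1 + |u|)^m e^{-cu^2}.
\end{equation*}
This proves the bound on $B_T$. For fixed $u$ we have $\widehat{v} = -E - 1 + \ii(1 + \psi/\kappa) u + o(1)$. Lemma \ref{local} and dominated convergence now give $B_T(k) \to B(t)$.

\subsection{The Integral \texorpdfstring{$A_T$}{A} in the Tracy-Widom and Critical Regimes}
\label{IntegralA}

Let $\rho = \psi e^{E/\sigma}$. In Regime 1 the circle $|1 + w| = 1 + \rho$ encloses no zero of $Q$, and in Regime 2 it encloses only $\beta_1, \ldots, \beta_m$. In either case \eqref{at} equals the integral over this circle minus the integral over the small loop $w = \psi e^{\widehat{w}/\sigma}$, $|\widehat{w}| = E$.

On the small loop, $|\psi/w|^k \le e^{Ek/\sigma}$ and the convergence in Lemma \ref{local} is uniform. So this integral is at most $C e^{Ek/\sigma}$, and it converges to the integral over $|w| = E$ in the definition of $A(t)$.

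On the circle, write $w = (1 + \rho) e^{\ii u/\sigma} - 1$. Then $|w| \ge \rho$, so $|\psi/w|^k \le 1$. Apply Lemma \ref{circle} to \eqref{wform}, where $a_2 = n > 0$. Since $\xi\partial_\xi = -(1 + 1/w) \sigma \partial_{\widehat{w}}$, Lemma \ref{local} gives
\begin{equation*}
V = \sigma^2 (1 + 1/\psi)^2 \big( \mathcal{P}''(E) + o(1) \big), \qquad \text{where} \quad \mathcal{P}''(E) = 2E > 0.
\end{equation*}
Thus $|W(w)/W(\psi)| \le C e^{-cu^2}$ on the whole circle. We also have $|C_T Q(w)| \ge c$ there. Indeed, in Regime 2 the distance from $\beta_j$ to the circle is $\rho - \beta_j \ge c/\sigma$, because $E + c_j > 0$. The remaining zeros of $Q$, and all of its zeros in Regime 1, stay at distance at least $c$.

Finally, $\sigma \, dw/w = \ii(1 + 1/w) \, du$, and $\widehat{w} = E + \ii(1 + 1/\psi) u + o(1)$ for fixed $u$. So the integral over the circle is bounded, and by dominated convergence it tends to the integral over $E + \ii\mathbb{R}$ in the definition of $A(t)$.

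\subsection{The Integral \texorpdfstring{$A_T$}{A} in the Gaussian Regime}

Here $\psi = \beta$, and we will see that only the small loop contributes. We claim that there exists $\rho > \beta$, independent of $T$, such that
\begin{equation}
\label{below}
\Re G(w) < G(\beta) \quad \text{on the interval $(\beta, \rho]$ and on the circle $|1 + w| = 1 + \rho$}.
\end{equation}
By Lemma \ref{local}, $G' < 0$ just to the right of $\beta$. If $G'$ has a zero in $(\beta, \infty)$, let $\rho$ be the first one. Then $G$ decreases on $[\beta, \rho]$, and $G''(\rho) \ge 0$. As in \eqref{wform}, the function $e^{\Re G(w)}$ has the form of Lemma \ref{circle} in the variable $\xi = 1/(1 + w)$, with $a_2 = \mu > 0$ and $V = (1 + \rho)^2 G''(\rho) \ge 0$. Hence $\Re G \le G(\rho) < G(\beta)$ on the circle. If $G'$ has no such zero, then $G$ decreases on $[\beta, \infty)$. In this case any large $\rho$ works, since $\Re G = G(\rho) + O(1/\rho)$ on the circle. This proves the claim.

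By continuity we may move $\rho$ slightly, keeping \eqref{below}, so that the circle meets neither $-\kappa$ nor a zero of $Q$. Then \eqref{at} equals the integral over this circle, minus the integral over the small loop $|\widehat{w}| = E$, minus the integrals over fixed small circles around the finitely many other zeros $\beta q^{-i} < \rho$ of $Q$. The small loop is treated as in Section \ref{IntegralA}. On all of the other contours we have $|w| \ge \beta$, $|Q(w)| \ge c$, and $\Re G(w) \le G(\beta) - c$. By \eqref{logw}, they contribute at most $C e^{-cT + C\sigma}$, uniformly in $k$, and this tends to zero.

This completes the proof of Proposition \ref{integrals}, and with it the proofs of Theorem \ref{asep} and Theorem \ref{vertex}. \qed

\end{document}
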